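\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\Oinfty}{\mathcal{O}_\infty}

\begin{document}

\title[Degree ratios and composition factors]
{A short proof that the character degree ratio controls composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
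Let $\rat(G)$ be the quotient of the largest by the smallest nonlinear
irreducible character degree of a finite group $G$. Cossey and Nguyen
showed that $\rat(G)$ bounds the order and the multiplicity of each
nonabelian composition factor other than $\PSL_2(q)$. We give a short
proof that needs no classification of unipotent characters, no hook
lengths, and no extension of characters to automorphism groups. By
making the estimates explicit, we also recover their bound
$\rat(G)^{21}$ for the index of the solvable radical and their sharp
threshold $16/5$.
\end{abstract}

\maketitle

\section{Introduction}

Write $b(G)$ for the largest irreducible complex character degree of a
finite group $G$ and, when $G$ is nonabelian, $c(G)$ for the smallest
such degree exceeding $1$. The \emph{character degree ratio} of $G$ is
\[\rat(G):=\frac{b(G)}{c(G)},\]
and abelian groups are assigned the ratio $1$.

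The study of this invariant began with Isaacs~\cite{Isaacs2}, who
showed that a solvable group $G$ has derived length at most
$3+4\log_2\rat(G)$. Cossey and Nguyen~\cite{CN} then turned to
nonsolvable groups. Our purpose is to give simpler proofs of their
three theorems, the first of which is the main one.

\begin{theoremA}
Suppose that a finite group $G$ has a nonabelian composition factor
$S$ that is not isomorphic to any $\PSL_2(q)$. Then $|S|$ and the
multiplicity of $S$ in a composition series of $G$ are bounded above
by an increasing function of $\rat(G)$.
\end{theoremA}

The exception is unavoidable, because $\rat(\PGL_2(q))$ tends to $1$ as
$q$ grows. If it never occurs in $G$, there is a polynomial bound for
the index of the solvable radical $\Oinfty(G)$.

\begin{theoremB}
If no composition factor of a finite group $G$ is isomorphic to a
group $\PSL_2(q)$, then $|G:\Oinfty(G)|\leq\rat(G)^{21}$.
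\end{theoremB}

The third theorem concerns small ratios. Its constant is attained by
$\PSL_3(4)$.

\begin{theoremC}
If $G$ is finite and $\rat(G)<16/5$, then every nonabelian composition
factor of $G$ is isomorphic to some $\PSL_2(q)$.
\end{theoremC}

The proofs in~\cite{CN} rest on the following result
\cite[Theorem~1]{CN}: every nonabelian simple group
$S\not\cong\PSL_2(q)$ has two nontrivial irreducible characters that
extend to $\Aut(S)$ and whose degrees have ratio greater than
$|S|^{1/14}$. This is obtained from hook length estimates, Lusztig's
classification of unipotent characters, and theorems of Lusztig and
Malle on their invariance and extendibility. Lewis and
Nguyen~\cite{LN} later bounded the number of all nonabelian composition
factors by $1.8\ln\rat(G)+1.3$. Their argument quotes the same result,
together with a theorem of Cossey, Halasi, Mar\'oti and
Nguyen~\cite{CHMN}.

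We neither use nor reprove that result. To bound $c(G)$ from above it
is enough to have a small module, irreducible or not, on which a
perfect subgroup acts nontrivially. Permutation modules provide one
for all the infinite families of simple groups except those of rank
one. Moreover, for a chief factor $S^k$ the small dimension grows
linearly with $k$, whereas the large one grows exponentially. This last
comparison was made for $S=\PSL_2(q)$ in~\cite[Proposition~2]{LN}, which
is the closest precedent for our reduction. Like the earlier proofs,
ours depends on the classification of finite simple groups.

Section~\ref{secA} contains the whole proof of Theorem~A. The rest of
the paper serves only to obtain Theorems~B and~C with their constants.
In Section~\ref{secB} we deduce Theorem~B from an explicit estimate for
simple groups, which is verified in Sections~\ref{secAlt}
and~\ref{secLie}. Theorem~C follows in Section~\ref{secC}.

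\section{Bounding the composition factors - Theorem~A}\label{secA}

For a nonabelian simple group $S$, let $m(S)$ be the least dimension of
a complex $\Aut(S)$-module on which $S$ acts nontrivially. Such a group
has no irreducible character of degree $2$, and we may induce from $S$
to $\Aut(S)$, so
\begin{equation}\label{eq:m}
3\leq c(S)\leq m(S)\leq|\Out(S)|\,c(S).
\end{equation}

\begin{lemma}\label{lem:chief}
Let $S^k$ be a chief factor of $G$, with $S$ nonabelian simple. Then
\[c(G)\leq k\,m(S)\qquad\text{and}\qquad
\rat(G)\geq\Big(\frac32\Big)^{k-1}\frac{b(S)}{m(S)}.\]
\end{lemma}

\begin{proof}
Conjugation gives a homomorphism $G\to\Aut(S^k)=\Aut(S)\wr\Sy_k$ whose
image contains $S^k$. Let $V$ be a module realizing $m(S)$. The wreath
product acts on $V^{\oplus k}$, and its perfect subgroup $S^k$ acts
nontrivially. Hence $V^{\oplus k}$ has a nonlinear irreducible
$G$-constituent, and $c(G)\leq k\,m(S)$.

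Passing to a subgroup or a quotient cannot increase $b$, so
$b(G)\geq b(S)^k\geq3^{k-1}b(S)$. Now use $k\leq2^{k-1}$.
\end{proof}

We recall some standard facts on a simple group $S$ of Lie type with
field parameter $q=p^f$; see~\cite[Chapters~2 and~6]{Carter} and
\cite[Chapter~2]{GLS}. The Tits group is counted as sporadic. Let $U$
be a Sylow $p$-subgroup, $B=\mathbf{N}_S(U)$ the Borel subgroup, and $W$
the Weyl group of the $BN$-pair, with simple reflections
$w_1,\dots,w_r$. We call $r$ the rank of $S$. The Steinberg character
is irreducible of degree $|U|$, and $|\Out(S)|=O(r\log q)$.

The numbers $q_w:=|BwB|/|B|$ satisfy $q_{w_i}\geq q$, and
$q_{ww'}=q_wq_{w'}$ whenever the lengths of $w$ and $w'$ add. Also
$q_w\leq|U|$, with equality for the longest element. For a set $J$ of
simple reflections, let $W^J$ consist of the shortest representatives
of the cosets $wW_J$. Lengths add in products from $W^JW_J$, so by the
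Bruhat decomposition the parabolic subgroup $P_J$ has index
\begin{equation}\label{eq:bruhat}
|S:P_J|=\sum_{w\in W^J}q_w.
\end{equation}

\begin{proposition}\label{prop:limit}
As $S$ runs through the nonabelian simple groups other than the groups
$\PSL_2(q)$, the ratio $b(S)/m(S)$ tends to infinity with $|S|$.
\end{proposition}

\begin{proof}
Finitely many groups may be ignored, so there are three cases.

\medskip
1) \emph{Alternating groups $\Al_n$, $n\geq7$.} Here $\Aut(S)=\Sy_n$
and $m(S)\leq n-1$. As $\Sy_n$ has at most $2^{n-1}$ conjugacy classes,
$b(\Sy_n)^2\geq n!/2^{n-1}$. Since $b(\Al_n)\geq b(\Sy_n)/2$, we get
\begin{equation}\label{eq:alt}
\Big(\frac{b(S)}{m(S)}\Big)^2\geq
x_n:=\frac{n!}{2^{n+1}(n-1)^2}\longrightarrow\infty.
\end{equation}

\medskip
2) \emph{Lie type, rank $r\geq2$.} Choose $J$ of size $r-1$ with
$|W:W_J|=O(r)$. Any choice will do for $r\leq8$. For $r>8$ the group
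$W$ has type $A_r$, $B_r$ or $D_r$, and its parabolic subgroup of type
$A_{r-1}$, $B_{r-1}$ or $D_{r-1}$ has index at most $2r$.

Let $w'$ be the product of the reflections in $J$. For $w\in W^J$ we
have $q_wq^{r-1}\leq q_wq_{w'}=q_{ww'}\leq|U|$. The permutation module
on the cosets of $P_J$ and~\eqref{eq:bruhat} therefore give
\[c(S)\leq|S:P_J|\leq|W:W_J|\,|U|/q^{r-1}.\]
By~\eqref{eq:m}, $m(S)/b(S)=O(r^2q^{1-r}\log q)$. This tends to $0$ as
$q+r\to\infty$.

\medskip
3) \emph{Lie type, rank one.} The three families in question have an
irreducible character $\beta$ of the degree shown below, by their
classical character tables~\cite{SF,Suzuki,Ward}. The last column
counts the irreducible characters of that degree, and is needed only
in Section~\ref{secLie}.
\[
\begin{array}{lcccc}
S&|U|&\beta(1)&|U|/\beta(1)&\text{number}\\ \hline
\PSU_3(q),\ q\geq3&q^3&q(q-1)&>q+1&1\\
{}^2B_2(q),\ q\geq8&q^2&(q-1)\sqrt{q/2}&>\sqrt{2q}&2\\
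{}^2G_2(q),\ q\geq27&q^3&q^2-q+1&>q&1
\end{array}
\]
By~\eqref{eq:m}, $m(S)/b(S)=O(q^{-1/2}\log q)$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Fix an upper bound for $\rat(G)$, and take a chief factor $S^k$ of $G$.
By Lemma~\ref{lem:chief} and Proposition~\ref{prop:limit}, there are
only finitely many possibilities for $S$, and then for $k$. Thus
$b(G)\leq k\,m(S)\,\rat(G)$ is bounded as well.

We finish with a standard doubling argument
(cf.~\cite[Chapter~12]{Isaacs1}). Let $K\lhd H$ with $H/K$ nonabelian,
and let $\theta\in\Irr(K)$ have degree $b(K)$. Some irreducible
character of $H$ over $\theta$ has degree at least $2\theta(1)$. This
follows from Clifford's theorem if $\theta$ does not extend to $H$, and
from Gallagher's theorem~\cite[Corollary~6.17]{Isaacs1} if it does. So
$b$ at least doubles at each nonabelian step of a composition series,
and $G$ has at most $\log_2b(G)$ nonabelian composition factors.
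\end{proof}

\section{The quotient by the solvable radical - Theorem~B}\label{secB}

We need the following explicit companion of
Proposition~\ref{prop:limit}, to be proved in the next two sections.

\begin{theorem}\label{thm:explicit}
Every nonabelian simple group $S\not\cong\PSL_2(q)$ has an irreducible
character $\alpha$ that extends to its inertia group in $\Aut(S)$ and
satisfies
\[\frac{\alpha(1)}{m(S)}\geq\max\Big\{\frac{16}{5},\,|\Aut(S)|^{1/21}\Big\}.\]
\end{theorem}

The extension condition is automatic when $\Out(S)$ is
cyclic~\cite[Corollary~11.22]{Isaacs1}. It is nevertheless enough for
the familiar wreath product construction; compare
\cite[Lemma~1.3]{Mattarei} and~\cite[Lemma~5]{BCLP}.

\begin{lemma}\label{lem:tensor}
Let $N=S^k$ be a nonabelian minimal normal subgroup of $G$, with $S$
simple. If $\alpha\in\Irr(S)$ extends to its inertia group $I$ in
$\Aut(S)$, then $b(G)\geq\alpha(1)^k\,b(G/N)$.
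\end{lemma}

\begin{proof}
The stabilizer of $\theta=\alpha\times\dots\times\alpha$ in $\Aut(N)$
is $I\wr\Sy_k$. If $V$ affords an extension of $\alpha$ to $I$, then
$V^{\otimes k}$ affords an extension of $\theta$ to $I\wr\Sy_k$.
Pulling back, we extend $\theta$ to its inertia group $T$ in $G$.
Gallagher's theorem and the Clifford correspondence give
$b(G)\geq\theta(1)\,|G:T|\,b(T/N)$. Finally,
$|G:T|\,b(T/N)\geq b(G/N)$ by Frobenius reciprocity.
\end{proof}

The induction below is a shortened form of the one in~\cite{CN}, which
builds on an argument of Gluck~\cite{Gluck}. It uses Dixon's
theorem~\cite{Dixon} that a solvable subgroup of $\Sy_k$ has order at
most $24^{(k-1)/3}\leq3^{k-1}$.

\begin{proof}[Proof of Theorem~B]
We use induction on $|G|$. The ratio $\rat$ does not increase in
quotients, so we may suppose that $\Oinfty(G)=1\neq G$. Let $N=S^k$ be
a minimal normal subgroup and put $M/N=\Oinfty(G/N)$. The normal
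subgroup $\mathbf{C}_M(N)$ of $G$ embeds in $M/N$, so it is solvable
and hence trivial. Thus $M$ embeds in $\Aut(S)\wr\Sy_k$, and its image
in $\Sy_k$ is solvable. By induction
$|G:M|\leq\rat(G/N)^{21}\leq b(G/N)^{21}$, so
\[|G|\leq3^{k-1}|\Aut(S)|^k\,b(G/N)^{21}.\]
With $\alpha$ as in Theorem~\ref{thm:explicit}, Lemmas~\ref{lem:chief}
and~\ref{lem:tensor} give
\begin{align*}
\rat(G)&\geq\frac{m(S)^{k-1}}{k}\Big(\frac{\alpha(1)}{m(S)}\Big)^k b(G/N)\\
&\geq\Big(\frac32\Big)^{k-1}|\Aut(S)|^{k/21}\,b(G/N).
\end{align*}
Since $(3/2)^{21}>3$, it follows that $|G|\leq\rat(G)^{21}$.
\end{proof}

\section{Explicit estimates for alternating and sporadic groups}\label{secAlt}

\begin{proposition}\label{prop:alt}
Theorem~\ref{thm:explicit} holds for $\Al_n$ with $n\geq7$, for the
sporadic groups, and for $\PSU_4(2)\cong\PSp_4(3)$, $\PSp_4(4)$,
$G_2(3)$ and $G_2(4)$.
\end{proposition}

\begin{proof}
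In each case $\Out(S)$ is cyclic, so we may take $\alpha(1)=b(S)$.

For $\Al_n$ with $n\geq10$ we use~\eqref{eq:alt}. Since $x_{10}>21$ and
\[\frac{x_{n+1}}{x_n}=\frac{(n+1)(n-1)^2}{2n^2}>\sqrt{n+1},\]
induction gives $x_n>\max\{16,(n!)^{2/21}\}$. For $n=7,8,9$ we have
$b(\Al_n)=35,70,216$, so $b(S)/m(S)>5$, and $5^{21}>9!$.

For the other groups, $b(S)/m(S)\geq y:=b(S)/(|\Out(S)|\,c(S))$, and we
read $y$ from the Atlas~\cite{Atlas}. Its least value is $209/56$,
attained by $J_1$. As $(209/56)^{21}>10^{12}$, only the groups with
$|\Aut(S)|>10^{12}$ remain. These are $Co_2$, $Fi_{22}$, $HN$, $Ly$,
$Th$, $Fi_{23}$, $Co_1$, $J_4$, $Fi_{24}'$, the Baby Monster and the
Monster. All of them have $y>10^3$ and $|\Aut(S)|<10^{54}$.
\end{proof}

\section{Explicit estimates for groups of Lie type}\label{secLie}

We keep the notation of Section~\ref{secA}. In rank two a graph
automorphism may interchange the two classes of maximal parabolic
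subgroups. The next lemma shows that this costs nothing. It uses the
spectrum of the incidence graph, a tool that goes back to Feit and
Higman~\cite{FH}.

\begin{lemma}\label{lem:ranktwo}
If $S$ has rank two and $P$ is a maximal parabolic subgroup, then
$m(S)\leq|S:P|-1$.
\end{lemma}

\begin{proof}
Say $P=P_{\{w_2\}}$, and put $Q=P_{\{w_1\}}$. Let $X$ and $Y$ be the
sets of $S$-conjugates of $P$ and $Q$. Join a member of $X$ to a member
of $Y$ when they share a Sylow $p$-subgroup. Then $\Aut(S)$ acts on
this bipartite graph. Let $E$ be its $X\times Y$ incidence matrix.

The group $Q$ has $1+q_{w_1}$ Sylow $p$-subgroups, each lying in just
one member of $X$, and $1+q_{w_1}<|X|$ by~\eqref{eq:bruhat}. So the
$0$-$1$ matrix $E$ has a zero entry but no zero row or column, whence
$2\leq\operatorname{rank}E\leq|X|$.

Let $V\subseteq\mathbb{C}^{X\cup Y}$ be the sum of the eigenspaces of
the adjacency operator for its positive eigenvalues. These eigenvalues
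are the nonzero singular values of $E$, so $V$ is an $\Aut(S)$-module
of dimension $\operatorname{rank}E$. The $S$-fixed vectors of
$\mathbb{C}^{X\cup Y}$ form the plane spanned by the indicator
functions of $X$ and $Y$. On this plane the operator has one positive
and one negative eigenvalue. Thus the fixed space $V^S$ is a line, and
$S$ acts nontrivially on the $\Aut(S)$-module $V/V^S$, which has
dimension at most $|X|-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
We may assume that $S$ is of Lie type and is not isomorphic to a group
in Proposition~\ref{prop:alt}. In particular, $S$ is neither
$\PSL_3(2)\cong\PSL_2(7)$ nor $\PSL_4(2)\cong\Al_8$.

First we note that $|\Aut(S)|\leq|U|^3$. For ${}^2B_2(q)$, ${}^2G_2(q)$
and ${}^2F_4(q)$ we have $|\Aut(S)|=f|S|<q^6,q^8,q^{27}$ and
$|U|=q^2,q^3,q^{12}$, respectively. Otherwise, let the untwisted root
system have rank $\ell$ and $\nu>\ell$ positive roots. Then
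$|U|=q^\nu$, and the group of inner-diagonal automorphisms has order
less than $q^{2\nu+\ell}$. Its index in $\Aut(S)$ is at most $2f$, or
$6f$ in type $D_4$, and hence at most $q^{\nu-\ell}$.

The Steinberg character extends to $\Aut(S)$, see~\cite{Feit}. As
in~\cite{CN} we take it for $\alpha$, here with the single exception of
$\PSL_3(3)$. It is then enough to prove
\begin{equation}\label{eq:goal}
|U|/m(S)\geq\max\{16/5,\,|U|^{1/7}\}.
\end{equation}

\medskip
1) \emph{Rank one.} The character $\beta$ in the proof of
Proposition~\ref{prop:limit} has $|U|/\beta(1)>\max\{4,|U|^{1/4}\}$, so
it suffices to extend $\beta$ to $\Aut(S)$. It is invariant: either it
is the only character of its degree, or it is one of two and
$|\Out(S)|$ is odd. By~\cite[Corollary~11.31]{Isaacs1}, we need only
extend $\beta$ to the preimage of each Sylow subgroup of $\Out(S)$.
These Sylow subgroups are cyclic, except possibly for the prime $3$
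when $S=\PSU_3(q)$ and $3\mid q+1$. In that case $3\nmid\beta(1)$ and
$\det\beta=1$, so the coprime extension
theorem~\cite[Corollary~8.16]{Isaacs1} applies.

\medskip
2) \emph{Rank two.} Number the reflections so that
$s:=q_{w_1}\leq t:=q_{w_2}$, and let $P=P_{\{w_2\}}$. As $W$ is
dihedral, \eqref{eq:bruhat} reads
\[|S:P|=1+s+st+\dots+|U|/t,\]
where each term is at least $s$ times the previous one. Summing a
geometric series and using Lemma~\ref{lem:ranktwo}, we obtain
$|U|/m(S)>t(s-1)/s$. The parameters are as follows.
\[
\begin{array}{lcccc}
S&\text{range}&(s,t)&|U|&t(s-1)/s\\ \hline
\PSL_3(q)&q\geq5&(q,q)&q^3&q-1\\
\PSp_4(q)&q\geq5&(q,q)&q^4&q-1\\
G_2(q)&q\geq5&(q,q)&q^6&q-1\\
\PSU_4(q)&q\geq3&(q,q^2)&q^6&q(q-1)\\
\PSU_5(q)&q\geq2&(q^2,q^3)&q^{10}&q(q^2-1)\\
{}^3D_4(q)&q\geq2&(q,q^3)&q^{12}&q^2(q-1)\\
{}^2F_4(q)&q\geq8&(q,q^2)&q^{12}&q(q-1)
\end{array}
\]
Since $(q-1)^7\geq q^6$ for $q\geq5$, each entry of the last column is
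at least $\max\{4,|U|^{1/7}\}$.

Two groups are left. For $\PSL_3(4)$, Lemma~\ref{lem:ranktwo} gives
$m(S)\leq20$, and~\eqref{eq:goal} holds because $|U|=64$. For
$\PSL_3(3)$ it gives $m(S)\leq12$. Here $|\Out(S)|=2$, and we take
$\alpha$ of degree $39$, see~\cite{Atlas}. Then
$39/12>16/5>|\Aut(S)|^{1/21}$.

\medskip
3) \emph{Rank at least three.} Let $P$ be a maximal parabolic subgroup.
Diagonal and field automorphisms preserve its $S$-class, so the action
of $\Aut(S)$ on the conjugates of $P$ gives $m(S)\leq g\,|S:P|$. Here
$g=1$ for unitary, symplectic and odd-dimensional orthogonal groups,
$g\leq3$ for $\PO_8^+(q)$, and $g\leq2$ otherwise.

If $S$ is classical, let $P$ be the parabolic subgroup stabilizing a
$1$-space of the natural module, and bound $|S:P|$ by the number of all
$1$-spaces. If $S$ has type $F_4$, $E_6$, ${}^2E_6$, $E_7$ or $E_8$,
let $P$ have Levi type $B_3$, $A_5$, ${}^2A_5$, $E_6$ or $E_7$, with
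$\nu'=9,15,15,36$ or $63$ positive roots. The largest Bruhat cell of
$P$ shows that $|P|\geq q^{\nu+\nu'}$, so
$m(S)\leq q^{\nu+\ell-\nu'+1}$. In this way we get $m(S)\leq q^e$ with
the following exponents.
\[
\begin{array}{lcc}
S&\nu&e\\ \hline
\PSL_4(q),\ q\geq3&6&4\\
\PSL_n(q),\ n\geq5&n(n-1)/2&n+1\\
\PSU_n(q),\ n\geq6&n(n-1)/2&2n-1\\
\PSp_{2n}(q),\ \Omega_{2n+1}(q),\ n\geq3&n^2&2n+1\\
\PO^\pm_{2n}(q),\ n\geq4&n(n-1)&2n+2\\
F_4(q)&24&20\\
E_6(q),\ {}^2E_6(q)&36&28\\
E_7(q)&63&35\\
E_8(q)&120&66
\end{array}
\]
In every row $\nu-e\geq\max\{2,\nu/7\}$, which proves~\eqref{eq:goal}.
\end{proof}

\section{Groups with small degree ratio - Theorem~C}\label{secC}

\begin{proof}[Proof of Theorem~C]
If $G$ has a nonabelian composition factor $S\not\cong\PSL_2(q)$, then
Lemma~\ref{lem:chief} and Theorem~\ref{thm:explicit} give
$\rat(G)\geq b(S)/m(S)\geq16/5$.
\end{proof}

\end{document}
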